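\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathbb L}
\newcommand{\pp}{\mathsf p}
\newcommand{\qq}{\mathsf q}
\newcommand{\DD}{\mathsf D}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\title{Action stability for all polynomial times\\
near every nonzero finite-gap torus of KdV}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove stability for all polynomial times near every nonzero finite-gap torus of the periodic Korteweg--de Vries equation, under analytic Hamiltonian perturbations of size $\eps$ that lose one derivative. No nonresonance condition is imposed. Fix $r\ge1$ and $0<\delta<1/4$. For sufficiently regular data of small normal size $r_0$, the weighted variation of the actions is at most $\eps^{2\delta}+r_0^r$ up to time $\eps^{-1}(\eps+r_0)^{-r}$. The threshold $1/4$ is optimal for this estimate. For general perturbations we assume polynomial growth of one higher norm. For local densities and smoothing perturbations we prove this growth bound, and the result is unconditional. The main new ingredient is a count of the normal modes that take part in near-resonances. It combines the determinant method with a functional independence property of two abelian integrals on the spectral curve.
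\end{abstract}

\section{Introduction}

Nekhoroshev theory bounds the drift of the actions of a nearly integrable system without excluding resonant initial conditions. Its estimates deteriorate with the number of degrees of freedom, so they do not pass directly to partial differential equations.

We show that, near a nonzero finite-gap torus of the Korteweg--de Vries (KdV) equation, very few degrees of freedom can be resonant. This holds for each such torus, whatever its frequencies, and leads to stability on every polynomial time scale.

\subsection{Birkhoff coordinates and initial data}

Let $H^n_0$ be the real Sobolev space of mean-zero functions on $\T=\R/\Z$. We consider
\begin{equation}\label{pde}
 u_t=-u_{xxx}+6uu_x+\eps\partial_x\nabla\mathcal F(u),\qquad u(0)=u_0.
\end{equation}
Let $h^\tau$ be the space of sequences of pairs $z_j=(x_j,y_j)$ with $\|z\|_\tau^2=\sum j^{2\tau}|z_j|^2<\infty$. The Birkhoff map $\mathcal B:H^n_0\to h^{n+1/2}$ is a canonical real-analytic diffeomorphism for each integer $n\ge0$ \cite{KP}. The actions $I_j=(x_j^2+y_j^2)/2$ determine the periodic spectrum of $-\partial_x^2+u$, and hence its gap lengths $\gamma_j(u)$. We write $\operatorname{Iso}(u_0)$ for the set of potentials with the same actions as $u_0$.

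Fix an integer $N\ge3$, a finite nonempty set $A\subset\N$ and a compact set $\mathcal K\subset(0,\infty)^A$. Put $\sigma=N+1/2$, $d=|A|$ and $\mathcal N=\N\setminus A$. From now on $z=(z_j)_{j\in\mathcal N}$ denotes the normal coordinates. Our data satisfy
\[
 I_A(u_0)=\xi\in\mathcal K,\qquad r_0:=\|z(0)\|_\sigma\ll1 .
\]
They are finite-gap when $r_0=0$, and may have infinitely many open gaps otherwise.

\subsection{Main stability result}

\paragraph{Hypotheses.}
The perturbation is analytic near the tori, and its normal gradient loses at most one derivative. This is required up to a large Sobolev order, at which the data are bounded. The norm $\|z(t)\|_{\sigma+2}$ may grow polynomially in $\eps t$. See Assumption~\ref{ass}.

\paragraph{Main result (Theorem~\ref{main}).}
For every $0<\delta<1/4$ and every $r\ge1$, if $\eps$ and $r_0$ are small, then
\begin{equation}\label{intro}
 \sum_{j\ge1}j^{2N+1}|I_j(u(t))-I_j(u_0)|\le\eps^{2\delta}+r_0^r
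 \qquad\text{for }0\le t\le\eps^{-1}(\eps+r_0)^{-r}.
\end{equation}
The same bound holds for $\|\gamma(u(t))-\gamma(u_0)\|_{\ell^2}^2$ and for $\operatorname{dist}_{H^N}(u(t),\operatorname{Iso}(u_0))^2$. In particular, if $r_0\le\eps^\kappa$ for some fixed $\kappa>0$, however small, the action variation stays below $\eps^{2\delta}$ on any prescribed polynomial time scale.

Estimate \eqref{intro} fails for $\delta>1/4$; see Section~\ref{sharp}. We do not treat the endpoint $\delta=1/4$ or exponentially long times. The required Sobolev order and the smallness thresholds are ineffective.

\subsection{Relation to earlier work}

Our starting point is the theorem of Huang \cite[Theorem~2.2]{H}. Given a solution with a uniform $h^{\sigma+1}$ bound, it estimates the left side of \eqref{intro} by $C(\eps^{2\delta}+r_0^2)$ for $t\le T_0/\eps$. Given a uniform $h^{\sigma+2}$ bound, \cite[Corollary~6.5]{H} reaches times $\eps^{-1-\alpha}$ with $\alpha<\min\{1/10,1/2-2\delta\}$. We remove the restriction on the time exponent at no cost in $\delta$, replace $r_0^2$ by any power of $r_0$, and weaken the uniform bound to polynomial growth. In exchange, we need more regularity of the perturbation and the data, and we exclude the zero torus $A=\varnothing$. We use Huang's theorem on the Hessian of the KdV Hamiltonian, recalled in \eqref{concave}.

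Kappeler and Montalto \cite{KMon} proved $O(\eps)$ orbital stability for times of order $\eps^{-2}$, for smooth local densities and for tori satisfying Melnikov conditions up to order three. Bambusi and G\'erard \cite{BGe} obtained exponentially long stability near finite-gap tori of the Benjamin--Ono equation, resonant ones included, for perturbations without derivative loss. Background on perturbed KdV is in the survey \cite{HK}.

\subsection{Hamiltonian applications}

Theorem~\ref{app} proves existence of the solution and \eqref{intro}, with no a priori hypothesis, for
\[
 \mathcal F(u)=\int_\T V(x,u(x))\,dx+\mathcal F_{\rm sm}(u).
\]
Here $V$ is smooth in $x$ and analytic in $u$, and $\mathcal F_{\rm sm}$ has a smoothing vector field. This class contains all the examples treated in \cite{H}. For a general density, the interval obtained there is $[0,T_*/\eps]$ with a small $T_*$.

\subsection{Proof strategy and organization}

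\paragraph{Few resonant modes.}
Suppose for simplicity that $r_0=0$. Theorem~\ref{count} shows that, among the first $\eps^{-\eta}$ modes, only $O(\log^{1/2}(1/\eps))$ occur in the relevant near-resonances. The proof uses the determinant method of Bombieri and Pila \cite{BP}, in the finite-module form of Binyamini--Novikov \cite{BN} and Binyamini--Kato \cite{BK}. Habegger's theorem on rational points near definable sets \cite{Ha} gives a small power of the height, which would be too large here. As in Wilkie's work on integer points \cite{W}, we obtain a bounded count on each scale $[J,J^g]$. Algebraic families of resonances are excluded by the method of Ax \cite{Ax}.

\paragraph{Normal form and confinement.}
With so few resonant modes, Lochak's simultaneous approximation \cite{L} costs only a factor $\eps^{-o(1)}$. There is also a band of modes that contains no resonant one. Across this band the transfer of action is negligible, by a splitting into low and high modes of the kind used in \cite{BGr}. Following \cite[Section~5]{H}, we treat the actions as independent variables in the normal form. Concavity and energy conservation then confine them.

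\paragraph{Organization.}
Section~\ref{s2} states the theorem and Section~\ref{s3} proves the count. Sections~\ref{s4}--\ref{s6} contain the divisor bounds, the normal form and the bootstrap. Section~\ref{s7} treats examples, and Appendix~\ref{sA} proves the independence statement.

\section{Local coordinates, hypotheses and the stability theorem}\label{s2}

\subsection{The integrable Hamiltonian}

On the modes in $A$ we use angles $\varphi$ and action deviations $p=I_A-\xi$. Hamilton's equations for $b=(\varphi,p,z)$ are $\dot\varphi=H_p$, $\dot p=-H_\varphi$ and $\dot z=\mathcal J\nabla_zH$. Here $\mathcal J(x,y)=(y,-x)$ on each pair, and gradients refer to the unweighted bilinear pairing. The KdV Hamiltonian and its frequencies are
\[
 h(I)=\sum_j(2\pi j)^3I_j+h_{\rm nl}(I),\qquad
 \Omega_j(I)=(2\pi j)^3+\beta_j(I),\qquad \beta=Dh_{\rm nl}.
\]
We extend $\xi$ by zero to $\mathcal N$. The function $h_{\rm nl}$ is holomorphic on a complex $\ell^2$ neighborhood of the positive cone \cite{KMMT}. By \cite[Theorem~A.1]{H}, the form $-D^2h_{\rm nl}$ is coercive on $\ell^2$ at each finitely supported point of the cone. By compactness, on a fixed $\ell^2$ neighborhood of $\mathcal K$ the map $\beta$ is bounded and Lipschitz into $\ell^2$, and at real points
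\begin{equation}\label{concave}
 c\|v\|_{\ell^2}^2\le-D^2h_{\rm nl}(I)[v,v]\le C\|v\|_{\ell^2}^2
 \qquad(v\in\ell^2_\R).
\end{equation}

\subsection{Hypotheses and statement}

Let $H=h+\eps f$, where $f=f_\xi(\varphi,p,z)$. Let $0<a<1$ be smaller than every coordinate of every $\xi\in\mathcal K$, and put
\[
 \mathcal U^\tau=\{|\operatorname{Im}\varphi|_\infty<a,\ |p|_\infty<a,\ \|z\|_\tau<a\}.
\]

\begin{assumption}[with parameters $s,r,a,C_0$]\label{ass}\leavevmode
\begin{enumerate}
\item For $\tau\in\{\sigma,\sigma+2,s\}$, the function $f$ is holomorphic on $\mathcal U^\tau$, real at real points, and satisfies $|f|+\|\nabla_zf\|_{\tau-1}\le C_0$ there.
\item The real $C^1$ path $b:[0,T]\to\mathcal U^\sigma$ solves Hamilton's equations for $H$, and
\[
 p(0)=0,\qquad \|z(0)\|_{s+1}\le C_0,\qquad
 \|z(t)\|_{\sigma+2}\le C_0(1+\eps t)^r .
\]
\end{enumerate}
\end{assumption}

\begin{theorem}[Stability for all polynomial times]\label{main}
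Fix $N,A,\mathcal K$ as above, $0<\delta<1/4$ and $r\ge1$. There is $s\in\sigma+2+\N$, and for all $a,C_0$ there is $\eps_*>0$, with the following property. Suppose Assumption~\ref{ass} holds for some $\xi\in\mathcal K$, with $\eps>0$, $\eps+r_0\le\eps_*$ and $T\le\eps^{-1}(\eps+r_0)^{-r}$. Let $u(t)$ be the potential with coordinates $b(t)$. Then, on $[0,T]$,
\begin{gather}
 \sum_{j\ge1}j^{2N+1}|I_j(t)-I_j(0)|\le\eps^{2\delta}+r_0^r,\label{m1}\\
 \operatorname{dist}_{H^N}(u(t),\operatorname{Iso}(u_0))^2
 +\|\gamma(u(t))-\gamma(u_0)\|_{\ell^2}^2\le\eps^{2\delta}+r_0^r.\label{m2}
\end{gather}
\end{theorem}

\section{Counting the resonant normal modes}\label{s3}

A \emph{label} is a finitely supported vector $q=(k,\ell)\in\Z^A\times\Z^{\mathcal N}$.

\begin{theorem}[Few resonant modes]\label{count}
For each $P\in\N$ there are $B,K_0$ with the following property. Let $\xi\in\mathcal K$ and $K_0\le K\le M\le\exp K$. Let $\mathcal S$ be the set of $j\in\mathcal N$ such that $\ell_j\ne0$ for some label with
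\[
 |k|_1\le K,\qquad|\ell|_1\le P,\qquad
 \operatorname{supp}\ell\subset[1,M],\qquad|q\cdot\Omega(\xi)|\le M^{-B}.
\]
Then $|\mathcal S|\le K^{1/4}$.
\end{theorem}

The multiples of $3^3+4^3+5^3=6^3$ show that this fails at $\xi=0$.

\subsection{The normal frequencies as values of an analytic function}

We recall the spectral description of the torus $\xi$ from \cite{KMol}, in the normalization of \cite[Appendix~A]{H}. Let $R$ be the monic polynomial of degree $2d+1$ whose roots are the simple periodic eigenvalues, and let $E_*$ be its least root. On the plane cut along $(-\infty,E_*]$ and the open gaps, put $Y=\sqrt{R(E)}\sim E^{d+1/2}$. The periods of $E^idE/Y$, $0\le i<d$, around the open gaps form an invertible matrix. The quasimomentum is $\pp=\int_{E_*}^EU_0\,dE/Y$, where $U_0$ is a polynomial of degree $d$ and the gap periods vanish. It satisfies
\[
 \pp=E^{1/2}-\tfrac14H_0E^{-3/2}+O(E^{-5/2}),\qquad H_0=\sum_j2\pi j\xi_j>0 .
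\]
For $j\in\mathcal N$, one has $\pp(t_j)=\pi j$ at the double eigenvalue $t_j$. There is also a function $\psi_j$, equal to a polynomial divided by $(E-t_j)Y$, with residue $1$ at $t_j$, zero periods around the open gaps, and
\[
 \psi_j=\pi jE^{-3/2}+\tfrac18\Omega_j(\xi)E^{-5/2}+O(E^{-7/2}).
\]

Let $\qq=\int_{E_*}^EU_1\,dE/Y$ be the quasi-energy. The real polynomial $U_1$ of degree $d+1$ is determined by zero gap periods and by $\qq=8E^{3/2}+O(E^{-1/2})$. The classical identity
\begin{equation}\label{quasi}
 \Omega_j(\xi)=\qq(t_j)\qquad(j\in\mathcal N)
\end{equation}
follows by integrating $\qq\psi_j$ over a large circle. Indeed, this product is holomorphic across $(-\infty,E_*]$, and its coefficient of $E^{-1}$ at infinity is $\Omega_j$. If $c$ is the value of $\qq$ at the ends of an open gap, then $(\qq-c)\psi_j$ is holomorphic across that gap, so the gap contributes nothing.

Use $x=\pi/\pp$ as a coordinate at the point $\infty$ of the curve $Y^2=R(E)$. Then $E,Y,\qq$ are real Laurent series in $x$, and
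\begin{equation}\label{germs}
 \qq=(2\pi/x)^3+G_\xi(x),\qquad
 E=\pp^2+\phi(\pp),\qquad \phi(\pp)=\tfrac12H_0\pp^{-2}+O(\pp^{-4}).
\end{equation}
Here $G_\xi$ is odd and holomorphic at $0$, and $\phi$ is even. The polynomials $R,U_0,U_1$ depend continuously on $\xi$. Hence these series have radii of convergence and bounds that are uniform on $\mathcal K$. Set $\beta_{-j}=-\beta_j$. By \eqref{quasi},
\begin{equation}\label{beta}
 \beta_j(\xi)=G_\xi(1/j)\qquad(|j|\ge j_0,\ \xi\in\mathcal K).
\end{equation}

\subsection{A bounded count on one scale}

Call a tuple of nonzero integers \emph{reduced} if no two of its entries have sum zero. Put $\widehat\omega=(\Omega_A(\xi),(2\pi)^3)\in\R^{d+1}$.

\begin{lemma}\label{scale}
For $n\in\N$ and $g\ge1$ there is $B=B(n,g)$ with the following property. If $\xi\in\mathcal K$, $J\ge B$ and $c\in\R$, then at most $B$ reduced tuples $(j_1,\dots,j_n)$ with $J\le|j_i|\le J^g$ satisfy
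\[
 \Big|c+k\cdot\widehat\omega+\sum_iG_\xi(1/j_i)\Big|\le J^{-B}
 \quad\text{for some }k\in\Z^{d+1},\ |k|_\infty\le J^g.
\]
\end{lemma}

\begin{proof}
Otherwise, for every $B\in\N$ there are $\xi_B$, $c_B$, $J_B\ge B$ and more than $B$ such tuples. Enumerate them and choose a vector $k$ for each.

\emph{Step 1: a limit field.}
Fix a nonprincipal ultrafilter on $\N$. For a real sequence $y=(y_B)$, let $|y|_*$ be the limit of $|y_B|^{1/\log_2J_B}$ along it. The sequences with $|y|_*<\infty$, modulo those with $|y|_*=0$, form a non-archimedean valued field, Robinson's asymptotic field. Let $\F$ be its completion. Every positive number is an absolute value in $\F$. Since $|1+y^2|_*\ge1$, the element $-1$ is not a square in $\F$.

The coefficients of the polynomials and series attached to $\xi_B$ define elements of $\F$ of absolute value at most $1$. We keep the same letters for the resulting objects over $\F$. All formal identities between them persist. By compactness of $\mathcal K$, the roots of $R$ remain distinct and $H_0\ne0$. If $|x|_*<1$, uniform Taylor estimates show that $G(x)$ is the class of $(G_{\xi_B}(x_B))$.

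For each $m\in\N$, the $m$-th solutions define a point $y=(x,k)\in\F^{n+d+1}$, where $x_i$ is the class of $1/j_i$. These points satisfy
\begin{equation}\label{limit}
 c+k\cdot\widehat\omega+\sum_iG(x_i)=0,\quad
 0<|x_i|_*\le\tfrac12,\quad|k_l|_*\le2^g,\quad x_i+x_{i'}\ne0 .
\end{equation}
Their $x$-components are pairwise distinct. Both nonvanishing claims hold because distinct numbers $1/j$ with $|j|\le J^g$ differ by at least $J^{-2g}$.

\emph{Step 2: normalization.}
Let $\mathcal T$ be the Tate algebra of the polydisc $|x_i|_*\le2^{-1/2}$, $|k_l|_*\le2^{g+1/2}$. It is Noetherian and its ideals are closed \cite[Section~5.2]{BGR}. Among the infinite subsets of our set of points, choose one, $\mathcal Y$, whose vanishing ideal $\mathfrak p\subset\mathcal T$ is maximal. If a product vanishes on $\mathcal Y$, one factor vanishes on an infinite subset, and therefore lies in $\mathfrak p$. Thus $\mathcal A=\mathcal T/\mathfrak p$ is a domain. Let $\LL$ be its fraction field. Evaluation at a point of $\mathcal Y$ where a denominator does not vanish shows that $\F$ is algebraically closed in $\LL$.

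Noether normalization \cite[Section~6.1.2]{BGR} gives $v_1,\dots,v_e\in\mathcal T$, of Gauss norm at most $1$, such that the map $\F\langle v\rangle\to\mathcal A$ from the Tate algebra of the unit polydisc is finite and injective. Since $\mathcal Y$ is infinite, $e\ge1$. After subtracting constants we have $v_l(0)=0$, so $|v_l|_*\le2^{-1/2}$ on $\mathcal Y$. Let $b_1,\dots,b_{n'}$ generate $\mathcal A$ as a module. By the open mapping theorem, each $F\in\mathcal T$ can be written as
\begin{equation}\label{module}
 F\equiv\sum_iF_i(v)b_i\pmod{\mathfrak p},\qquad\|F_i\|\le C\|F\|.
\end{equation}

\emph{Step 3: the determinant.}
We claim that $\E_0=\F(x,k)\subset\LL$ has transcendence degree at most $e$ over $\F$. Otherwise $e+1$ of the coordinates are algebraically independent. Their $\mu=\binom{D+e+1}{e+1}$ monomials of degree at most $D$ are then linearly independent on $\mathcal Y$. So their values at some $\mu$ points have a determinant $\Delta\ne0$. This determinant is the class of a sequence of rationals with denominators at most $J_B^{gnD\mu}$. Hence $|\Delta|_*\ge2^{-gnD\mu}$.

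On the other hand, expand each monomial by \eqref{module} in the functions $v^\alpha b_i$. The coefficients are bounded by $C^D$. In the multilinear expansion of $\Delta$, only terms with $\mu$ distinct pairs $(\alpha,i)$ survive. At least half of these pairs have $|\alpha|\ge(\mu/2n')^{1/e}-1$. The ultrametric inequality gives
\[
 |\Delta|_*\le C^{D\mu}\,2^{-c'\mu^{1+1/e}},\qquad c'>0 .
\]
Therefore $\mu^{1/e}\le CD$, which is false for large $D$.

\emph{Step 4: derivations.}
The derivations $\partial_l=\partial/\partial v_l$ extend uniquely to $\LL$, a finite extension of $\operatorname{Frac}\F\langle v\rangle$. The minimal polynomial of a common constant has constant coefficients. So the field of constants is algebraic over $\F$, and equals $\F$.

Choose $0\ne b_0\in\mathcal A$ with $b_0\partial_lb_i\in\mathcal A$ for all $l$ and all $i\ge1$. By \eqref{module}, $b_0\partial_l$ is continuous on $\mathcal A$. Thus the chain rule extends from polynomials in $(x,k)$ to $\mathcal T$. Applied to $v_1,\dots,v_e$, it shows that the matrix $(\partial_l(x,k))_l$ has rank $e$. Consequently $\E_0$ has transcendence degree exactly $e$, and the $\partial_l$ are $\LL$-linearly independent on $\E_0$.

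Some $x_i$ is nonconstant. After relabeling, let $x_1,\dots,x_m$ be the distinct nonconstant elements among the $x_i\in\LL$, with multiplicities $n_i\ge1$. By \eqref{limit}, $\sum_{i\le m}n_iG(x_i)\in\E_0$. Put $E_i=E(x_i)$ and $Y_i=Y(x_i)$. The series $1/E=\pi^{-2}x^2+\cdots$ is even, with coefficients of absolute value at most $1$. Hence
\[
 |1/E(x)-1/E(x')|_*=|x^2-x'^2|_*\qquad(|x|_*,|x'|_*<1).
\]
Since $\mathcal A$ is a domain and $x_i\ne-x_{i'}$, the elements $E_1,\dots,E_m$ are nonconstant and distinct. Finally, by \eqref{germs}, the elements
\[
 w_i=\pp(x_i)=\pi/x_i\quad(1\le i\le m),\qquad w_0=\sum_{i\le m}n_i\qq(x_i)
\]
all lie in $\E_0$. The chain rule gives \eqref{ode} below, which contradicts Proposition~\ref{indep}.
\end{proof}

\subsection{Combining the scales}

\begin{proof}[Proof of Theorem~\ref{count}]
Put $\theta=1/(5P)$, $g_1=2/\theta$, $g_{n+1}=g_n+B(n,g_n)+1$ and $B=g_{P+1}$. Write the normal part of a label as a reduced tuple $(j_i)$ of at most $P$ signed indices, ordered by increasing modulus. The near-resonance becomes
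\[
 \Big|\widehat k\cdot\widehat\omega+\sum_i\beta_{j_i}\Big|\le M^{-B},
 \qquad\widehat k=\Big(k,\sum_ij_i^3\Big).
\]
This forces $|\widehat k|_\infty\le CK\le K^2$. There are $O(K^{1/5})$ choices for the entries of modulus less than $K^\theta$. We choose the others in consecutive blocks.

Suppose an initial segment is given, and let $c$ be its contribution to $\sum\beta_{j_i}$. The next entry has modulus in $[J,J^2)$, where $J=K^{\theta2^i}\le M$ for an integer $i\ge0$. There are $O(\log K)$ possible values of $J$. Let $n\ge1$ be least such that the $(n+1)$-st remaining entry is absent or has modulus greater than $J^{g_{n+1}}$. The next $n$ entries form the block. Their moduli lie in $[J,J^{g_n}]$, and $K^2\le J^{g_n}$. By \eqref{beta}, the later entries contribute $O(J^{-g_{n+1}})$. Hence, for large $K$,
\[
 \Big|c+\widehat k\cdot\widehat\omega+\sum_{\rm block}G_\xi(1/j_i)\Big|
 \le CJ^{-g_{n+1}}\le J^{-B(n,g_n)}.
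\]
Lemma~\ref{scale} leaves $O(1)$ blocks for each $J$. There are at most $P$ blocks, so $|\mathcal S|\le CK^{1/5}(\log K)^P\le K^{1/4}$.
\end{proof}

\section{A band without resonances and compatible divisors}\label{s4}

\subsection{Choice of parameters}

Under the hypotheses of Theorem~\ref{main}, put $\lambda=\max\{\eps,r_0^{r/(2\delta)}\}$ and $\kappa=\delta/r$. Then
\begin{equation}\label{lambda}
 \eps\le\lambda\le\eps+r_0,\qquad r_0\le\lambda^{2\kappa},\qquad
 \eps T\le\lambda^{-r},\qquad\lambda^{2\delta}\le\eps^{2\delta}+r_0^r .
\end{equation}
Fix $\alpha\in(2\delta,1/2)$ and set
\[
 m=r^2+r+3,\qquad m_1=(\sigma+2)m,\qquad m_2=2m_1+r+2 .
\]
Choose an integer $P\ge2(m_2+2)/\kappa$, and take $B$ from Theorem~\ref{count}. Then choose $\eta>0$, and finally $s\in\sigma+2+\N$, such that
\begin{equation}\label{eta}
 \eta B<\kappa,\qquad\eta(2P+2\sigma+11)<\min\{\alpha-2\delta,\tfrac12-\alpha\},
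 \qquad\eta s\ge2m_1+2 .
\end{equation}
These choices do not involve $a$ or $C_0$. Put
\[
 K=\lceil\log^2\lambda\rceil,\qquad M=\lambda^{-\eta},\qquad\Lambda=M^{P+5}.
\]
From now on $\lambda$ is small. Constants, and $o(\cdot)$ terms as $\lambda\to0$, are uniform in $\xi$, $f$ and the trajectory.

Let $\mathcal S$ be the set in Theorem~\ref{count}. Since $|\mathcal S|=o(\log M)$, there is $M_0\in[M^{1/2},M/(2P)]$ such that
\begin{equation}\label{band}
 \mathcal S\cap(M_0,2PM_0]=\varnothing .
\end{equation}
Indices of modulus greater than $M_0$ are called \emph{high}, and the others \emph{low}. Write $w=(z_j)_{j>M_0}$. Let $I^c$ be $I(0)$ with its high entries replaced by zero, and put $\nu=\Omega(I^c)$.

\subsection{Simultaneous approximation}

Let $\mathcal S'=A\cup(\mathcal S\cap[1,M_0])$. Dirichlet's theorem gives an integer $1\le l\le K^{4|\mathcal S'|}$ such that $\operatorname{dist}(l\lambda^{-\alpha}\nu_j,\Z)\le K^{-4}$ for all $j\in\mathcal S'$. Put $\Delta=\lambda^\alpha/l$ and $\rho=\Delta/K^2$. For $j\in\mathcal S'$, let $\nu_j'$ be a point of $\Delta\Z$ nearest to $\nu_j$. For other $j$, put $\nu'_j=\nu_j$. Since $|\mathcal S'|\log K=o(\log(1/\lambda))$,
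\begin{equation}\label{rho}
 \lambda^{\alpha+o(1)}\le\rho\le\lambda^\alpha,\qquad\|\nu-\nu'\|_{\ell^2}\le\rho/K .
\end{equation}

Use the complex coordinates $\zeta_{\pm j}=(x_j\mp iy_j)/\sqrt2$. A monomial $e^{ik\cdot\varphi}\zeta_{j_1}\cdots\zeta_{j_n}$ has label $q=(k,\ell)$, where $\ell_j$ is the multiplicity of $j$ minus that of $-j$. We order the indices so that $|j_1|$ is largest, and put $j_1=1$ if $n=0$. The monomial is \emph{selected} if $|k|_1\le K$, $n\le P$, and one of the following holds:
\begin{enumerate}
\item it has no high index, and $q\cdot\nu'\ne0$;
\item it has exactly one high index, or exactly two and they have the same sign.
\end{enumerate}

\begin{lemma}[Divisor bound]\label{div}
For a selected monomial and complex $I$ with $\|I-I^c\|_{\ell^2}<\rho$, one has $|q\cdot\Omega(I)|\ge\rho(|j_1|/M)^3$.
\end{lemma}

\begin{proof}
If $|j_1|>2PM_0$, the high indices have one sign, so
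\[
 |q\cdot\Omega(I)|\ge(2\pi)^3(|j_1|^3-PM_0^3)-CK\ge|j_1|^3 .
\]
Now let $|j_1|\le2PM_0\le M$. If $\ell_j\ne0$ for some $j\notin\mathcal S$, then \eqref{eta} gives
\[
 |q\cdot\Omega(I)|\ge M^{-B}-CK(r_0^2+\rho)\ge\rho .
\]
By \eqref{band}, this covers all remaining monomials with a high index. In the last case $q$ is supported on $\mathcal S'$, and $q\cdot\nu'\in\Delta\Z\setminus\{0\}$. Then $|q\cdot\Omega(I)|\ge\Delta-CK\rho\ge\rho$.
\end{proof}

\section{Finite-order normal form}\label{s5}

\subsection{Actions as independent variables}

Throughout this section, $\tau\in\{\sigma,\sigma+2,s\}$. For $1/4\le v\le1$, consider the complex domain
\[
 \mathcal D_v^\tau=\{(\varphi,I,z):|\operatorname{Im}\varphi|_\infty<va,\
 \|I-I^c\|_{\ell^2}<v\rho,\ \|z\|_\tau<va\}.
\]
A point is \emph{physical} if $I_j=\zeta_j\zeta_{-j}$ for all $j\in\mathcal N$. For holomorphic functions on $\mathcal D_v^\tau$, put
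\[
 \|F\|_v=\sup\big(|F|+\|\nabla_zF\|_{\tau-1}\big),\qquad
 [\chi]_v=\sup\big(|\chi|+\|\nabla_z\chi\|_\tau+\|\nabla_z^2\chi\|_{h^{\tau-1}\to h^{\tau-1}}\big).
\]
Derivatives in $z$ are taken at fixed $I$. With $p=I_A-\xi$, we have $\|f\|_1\le C_0$.

Let $\DD_jF=\partial_{\varphi_j}F$ for $j\in A$, and $\DD_jF=(\nabla_zF)_j\cdot\mathcal Jz_j$ for $j\in\mathcal N$. Then $\DD F\in\ell^1$, and $\DD_j$ multiplies a monomial by $iq_j$. Define a vector field $X_\chi$ by
\begin{equation}\label{flow}
 \dot\varphi=\partial_{I_A}\chi,\qquad\dot I=-\DD\chi,\qquad
 \dot z_j=\mathcal J(\nabla_z\chi)_j+(\partial_{I_j}\chi)\mathcal Jz_j .
\end{equation}
It preserves each $I_j-\zeta_j\zeta_{-j}$. On physical points it is the Hamiltonian field of the restriction of $\chi$, so its flow $\Phi_\chi^t$ is symplectic there.

\begin{lemma}[Flow estimate]\label{lie}
Fix $v'<v$. If $[\chi]_v/\rho$ is small enough, then $\Phi_\chi^t:\mathcal D^\tau_{v'}\to\mathcal D^\tau_v$ for $|t|\le1$. It moves $(\varphi,I/\rho,z)$ by $O([\chi]_v/\rho)$, and
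\[
 \|F\circ\Phi_\chi^t-F\|_{v'}\le C\rho^{-1}[\chi]_v\|F\|_v .
\]
\end{lemma}

\begin{proof}
Put $v''=(v+v')/2$. On $\mathcal D^\tau_{v''}$, Cauchy's estimate bounds \eqref{flow} by $C[\chi]_v/\rho$ in the variables $(\varphi,I/\rho,z)$. This proves the first assertions, also for complex $t$. Next,
\[
 X_\chi F=\DD F\cdot\partial_I\chi-\partial_IF\cdot\DD\chi+\langle\nabla_zF,\mathcal J\nabla_z\chi\rangle .
\]
Put $c=\partial_I\chi\in\ell^2$, acting diagonally on sequences. The $z$-gradient of the first term is
\[
 D(\nabla_zF)[(c_A,0,c\mathcal Jz)]-c\mathcal J\nabla_zF+D_I(\nabla_z\chi)[\DD F].
\]
The second term is of the same form, with $F$ and $\chi$ exchanged. The third has gradient $\nabla_z^2F\,\mathcal J\nabla_z\chi-\nabla_z^2\chi\,\mathcal J\nabla_zF$. All these expressions lie in $h^{\tau-1}$, and each requires at most one Cauchy estimate on $F$ or $\nabla_zF$. Hence
\[
 \|X_\chi F\|_{v_1}\le\frac{C[\chi]_v}{\rho(v_2-v_1)}\|F\|_{v_2}
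 \qquad(v'\le v_1<v_2\le v'').
\]
Using $n$ equal steps gives $\|X_\chi^nF\|_{v'}\le n!\,(C[\chi]_v/\rho)^n\|F\|_v$. Summing the Taylor series in $t$ finishes the proof.
\end{proof}

\subsection{The homological equation}

Let $\Pi F$ be the part of the Fourier--Taylor expansion of $F$ in $(\varphi,z)$ that consists of selected monomials. Its coefficients are functions of $I$.

\begin{lemma}\label{hom}
One has $\|\Pi F\|_v\le\Lambda\|F\|_v$. Let $\chi$ be obtained from $\Pi F$ by dividing each coefficient by $iq\cdot\Omega(I)$. Then $[\chi]_v\le\Lambda\rho^{-1}\|F\|_v$, and $X_\chi h=-\Pi F$ at physical points. If $F$ is real at real points, so are $\Pi F$ and $\chi$.
\end{lemma}

\begin{proof}
Translations of $\varphi$ and independent phase rotations of the $\zeta_j$ preserve the domain and the norm. Rotate each low variable separately, all positive high variables together, and all negative high variables together. Then $\Pi F$ is a sum of at most $CK^dM^P$ Fourier components for this torus action. Each component has norm at most $\|F\|_v$, which proves the first bound.

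Apply Cauchy's estimate to $\partial F/\partial\zeta_{j_1}$, or to $F$ if $n=0$. The coefficient of a selected monomial is at most
\[
 C\|F\|_v\,e^{-va|k|_1}|j_1|^{1-\tau}\prod_{i\ge2}|j_i|^\tau .
\]
By Lemma~\ref{div}, the corresponding coefficient of $\chi$, multiplied by $e^{ik\cdot\varphi}$, is at most
\[
 CM^3\rho^{-1}\|F\|_v\,|j_1|^{-2-2\tau}\prod_{i\ge1}|j_i|^\tau .
\]
To control $[\chi]_v$, it suffices to bound the associated symmetric $n$-linear forms on
\[
 h^{-\tau}\times(h^\tau)^{n-1}\qquad\text{and}\qquad
 h^{1-\tau}\times h^{\tau-1}\times(h^\tau)^{n-2}.
\]
Let $j,l$ be the indices of the first two arguments. After the weights are removed, the kernels are bounded by $CM^3\rho^{-1}\|F\|_v$ times
\[
 |j_1|^{-2-2\tau}|j|^{2\tau}\qquad\text{and}\qquad|j_1|^{-2-2\tau}|j|^{2\tau-1}|l|,
\]
respectively. Both factors are at most $|j_1|^{-2}$. At most two indices are high, and $\sum_{j,l\ge1}\max(j,l)^{-4}<\infty$. So the factor $|j_1|^{-2}$ has square sum at most $CM^P$ over all relevant tuples. The Cauchy--Schwarz inequality and summation in $k$ give
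\[
 [\chi]_v\le CK^dM^{3+P/2}\rho^{-1}\|F\|_v\le\Lambda\rho^{-1}\|F\|_v,
\]
together with uniform convergence of the series.

The identity $X_\chi h=-\Omega\cdot\DD\chi=-\Pi F$ holds termwise for finitely supported $z$, and extends by continuity. Reality holds because the selection is invariant under $(k,j_i)\mapsto(-k,-j_i)$.
\end{proof}

\subsection{Iteration}

\begin{proposition}[Normal form]\label{nf}
There are a real-analytic map $\Psi:\mathcal D^\tau_{1/4}\to\mathcal D^\tau_{1/3}$ and functions $Z,F_*$, the same at all three levels $\tau$, with the following properties. The map $\Psi$ preserves physical points and is symplectic on them. There $H=(h+Z+F_*)\circ\Psi$. Moreover,
\[
 \Pi Z=0,\qquad\|Z\|_{1/2}\le C\Lambda\eps,\qquad\|F_*\|_{1/2}\le C\eps\lambda^{m_2}.
\]
Mark images under $\Psi$ by a tilde. At real points of $\mathcal D^\tau_{1/4}$,
\begin{equation}\label{close}
 \|\tilde I-I\|_{\ell^2}+\big|\|\tilde z\|_\tau-\|z\|_\tau\big|
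 +\big|\|\tilde w\|_\tau-\|w\|_\tau\big|=o(\rho).
\end{equation}
At real points of $\mathcal D^\sigma_{1/4}$ with $w\in h^{\sigma+2}$,
\begin{equation}\label{tame}
 \|\tilde w\|_{\sigma+2}\le C(1+\|w\|_{\sigma+2}).
\end{equation}
\end{proposition}

\begin{proof}
Put $\vartheta=\lambda^{1/2-\alpha}$, and fix $L$ with $\vartheta^L\le\lambda^{m_2}$. By \eqref{eta} and \eqref{rho},
\begin{equation}\label{small}
 \Lambda^2\eps\rho^{-2}=o(\vartheta).
\end{equation}
Start from $Z_0=0$ and $F_0=\eps f$, and decrease $v$ from $1$ to $1/2$ in $L$ equal steps. Let $\chi_n$ be given by Lemma~\ref{hom} for $F_n$. Composition with $\Phi^1_{\chi_n}$ turns $h+Z_n+F_n$ into $h+Z_{n+1}+F_{n+1}$, where $Z_{n+1}=Z_n+(1-\Pi)F_n$ and
\[
 F_{n+1}=(Z_n+F_n)\circ\Phi^1_{\chi_n}-(Z_n+F_n)
 -\int_0^1\big((\Pi F_n)\circ\Phi^t_{\chi_n}-\Pi F_n\big)\,dt .
\]
Suppose $\|F_i\|\le C_0\eps\vartheta^i$ for $i\le n$. Then $\|Z_n\|\le C\Lambda\eps$ and $[\chi_n]\le\vartheta\rho$. Lemma~\ref{lie} gives
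\[
 \|F_{n+1}\|\le C\Lambda^2\eps\rho^{-2}\|F_n\|\le\vartheta\|F_n\| .
\]
Take $Z=Z_L$, $F_*=F_L$ and $\Psi=\Phi^{-1}_{\chi_{L-1}}\circ\dots\circ\Phi^{-1}_{\chi_0}$. These formulas do not depend on $\tau$. At real points the last term in \eqref{flow} rotates each mode, so \eqref{close} follows from $[\chi_n]\le\vartheta\rho$.

For \eqref{tame}, note that $\nabla_w\chi_n$ is affine in $w$ and has degree at most $P$ in the low normal modes. Along the flows, these modes have $h^{\sigma+2}$ norm at most $M^2$. The bound $[\chi_n]\le\rho$ at level $\sigma+2$ therefore gives, by homogeneity,
\[
 \|\nabla_w\chi_n\|_{\sigma+2}\le C\rho M^{2P}(1+\|w\|_{\sigma+2})\le1+\|w\|_{\sigma+2}.
\]
Thus $w$ solves a linear inhomogeneous equation with bounded coefficients in both $h^\sigma$ and $h^{\sigma+2}$. Uniqueness and Gronwall's inequality give \eqref{tame}.
\end{proof}

\section{Confinement on polynomial intervals}\label{s6}

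\begin{proof}[Proof of Theorem~\ref{main}]
\emph{The initial point.}
By interpolation, $\|z(0)\|_s=o(1)$. Also
\[
 \|I(0)-I^c\|_{\ell^2}\le M_0^{-2s}\le M^{-s}\le\lambda^{2m_1+2}=o(\rho).
\]
So the initial point lies in $\mathcal D^s_{1/4}$. Proposition~\ref{nf} at level $s$ gives $\|\tilde z(0)\|_s\le1$, and hence $\|\tilde w(0)\|_0^2\le\lambda^{2m_1+2}$.

Let $[0,T_*]\subset[0,T]$ be the maximal interval on which
\begin{equation}\label{boot}
 \|I-I^c\|_{\ell^2}\le\rho/8,\qquad\|z\|_\sigma\le\lambda^{\kappa/2},\qquad
 \|\tilde w\|_0\le\lambda^{m_1}.
\end{equation}
We improve all three bounds. By Assumption~\ref{ass}, \eqref{lambda} and \eqref{tame}, we have $\|\tilde w\|_{\sigma+2}\le C\lambda^{-r^2}$. Interpolation between $h^0$ and $h^{\sigma+2}$ gives
\begin{equation}\label{interp}
 \|\tilde w\|_\sigma\le C\lambda^{2m-r^2}\le\lambda^m,\qquad
 \|\tilde w\|_\sigma\|\tilde w\|_{1/2}^2
 \le\|\tilde w\|_0^{2+\frac1{\sigma+2}}\|\tilde w\|_{\sigma+2}^{\frac{\sigma+1}{\sigma+2}}
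 \le C\lambda^{m_2+1}.
\end{equation}

Let $\varpi$ be the symplectic form. The path is $C^1$ in $h^\sigma$ and satisfies $\varpi(\dot b,\cdot)=dH$. This form of Hamilton's equations is invariant under $\Psi$. Hence $h+Z+F_*$ is conserved along the transformed path, and
\[
 \dot{\tilde I}=-\DD(Z+F_*).
\]

\emph{Decomposition of the normal form.}
Let $Z^{\rm t}$ collect the terms of $Z$ with $z$-degree greater than $P$ or with $|k|_1>K$. The angles are real and $\|\tilde z\|_\sigma\le2\lambda^{\kappa/2}$. Thus Taylor and Fourier estimates give, along the path,
\[
 \|\DD(Z^{\rm t}+F_*)\|_{\ell^1}
 \le C\Lambda\eps\big(\lambda^{\kappa P/2}+e^{-cK}\big)+C\eps\lambda^{m_2}\le C\eps\lambda^{m_2}.
\]
Since $\Pi Z=0$, we can write $Z-Z^{\rm t}=Z^{(0)}+Z^{(2)}+Z^{(3)}$ as follows. The monomials of $Z^{(0)}$ have no high index and satisfy $q\cdot\nu'=0$. Those of $Z^{(2)}$ have exactly two high indices, of opposite signs. Those of $Z^{(3)}$ have at least three. Averaging as in Lemma~\ref{hom} bounds the norm of each part by $CK^d\Lambda\eps\le\eps/\lambda$.

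\emph{The high modes.}
The operator $\sum_{j>M_0}\DD_j$ annihilates $Z^{(0)}$ and $Z^{(2)}$. The Hessian $\nabla_w^2Z^{(3)}$ vanishes at $w=0$, so its norm from $h^\sigma$ to $h^{\sigma-1}$ is at most $C\eps\lambda^{-1}\|w\|_\sigma$. By symmetry it has the same bound from $h^{1-\sigma}$ to $h^{-\sigma}$. By interpolation it has this bound from $h^{1/2}$ to $h^{-1/2}$. Integrating along the segment from $0$ to $\tilde w$ and using \eqref{interp}, we get
\[
 \Big|\sum_{j>M_0}\DD_jZ^{(3)}\Big|=|\langle\nabla_wZ^{(3)},\mathcal J\tilde w\rangle|
 \le C\eps\lambda^{-1}\|\tilde w\|_\sigma\|\tilde w\|_{1/2}^2\le C\eps\lambda^{m_2}.
\]
Since $\eps T\le\lambda^{-r}$, it follows that $\|\tilde w(t)\|_0^2\le C\lambda^{2m_1+2}$. This improves the third bound in \eqref{boot}.

\emph{The low modes.}
Put $y=\tilde I-I^c$ and $\mathsf L=\sum_{j\le M_0}\nu_j'y_j$. The operator $\sum_{j\le M_0}\nu'_j\DD_j$ annihilates $Z^{(0)}$, and $\DD(Z^{(2)}+Z^{(3)})$ vanishes to second order at $w=0$. Therefore
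\[
 |\mathsf L(t)-\mathsf L(0)|\le CM^3\eps T(\lambda^{m_2}+\lambda^{2m-1})\le\lambda^2=o(\rho^2).
\]
Let $Q(y)=h_{\rm nl}(I^c+y)-h_{\rm nl}(I^c)-\beta(I^c)\cdot y$. Then
\[
 h(\tilde I)-h(I^c)=\mathsf L+(\nu-\nu')\cdot y+\sum_{j>M_0}\nu_j\tilde I_j+Q(y).
\]
By energy conservation and \eqref{small}, the left side varies by $O(\Lambda\eps)=o(\rho^2)$. The second and third terms on the right are $o(\rho^2)$, by \eqref{rho} and \eqref{interp}. Since $\|y(0)\|_{\ell^2}=o(\rho)$, we obtain $Q(y(t))=o(\rho^2)$. Now \eqref{concave} and \eqref{close} give $\|I(t)-I^c\|_{\ell^2}=o(\rho)$. This improves the first bound in \eqref{boot}.

\emph{The weighted norm.}
By \eqref{close} and \eqref{interp}, $\|w\|_\sigma\le\rho$ on $[0,T_*]$. Hence
\begin{equation}\label{final}
 W(t):=\sum_jj^{2\sigma}|I_j(t)-I_j(0)|\le CM^{2\sigma+1}\rho=o(\lambda^{2\delta}/M),
\end{equation}
where we used \eqref{eta}. In particular, $\|z(t)\|_\sigma^2\le r_0^2+2W(t)=o(\lambda^\kappa)$. This improves the second bound in \eqref{boot}. By continuity $T_*=T$, and \eqref{m1} follows.

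\emph{The spectrum.}
Let $u_*\in\operatorname{Iso}(u_0)$ have the same Birkhoff phases as $u(t)$, with an arbitrary choice at closed gaps. Since $(\sqrt x-\sqrt y)^2\le|x-y|$, we have $\|\mathcal Bu(t)-\mathcal Bu_*\|_\sigma^2\le2W(t)$. The map $\mathcal B^{-1}$ is uniformly Lipschitz near the compact family of tori, so $\|u(t)-u_*\|_{H^N}^2\le CW(t)$. For $j\le M_0$, the min--max principle gives
\[
 |\gamma_j(u(t))-\gamma_j(u_0)|\le2\|u(t)-u_*\|_{L^\infty}.
\]
For $j>M_0$ we use $\gamma_j^2\le CjI_j$, which holds uniformly near these tori \cite[Proposition~3.1]{KST}. The left side of \eqref{m2} is thus at most $C(MW(t)+\rho^2)$. By \eqref{final}, this is $o(\lambda^{2\delta})$.
\end{proof}

\section{Examples of perturbations}\label{s7}

\subsection{Local densities and smoothing terms}

Let $V\in C^\infty(\T\times\R;\R)$. We assume that, for each compact interval and each $n$, the functions $\partial_x^iV(x,\cdot)$, $i\le n$, extend holomorphically to a common complex neighborhood of that interval, with bounds uniform in $x$. Let $\mathcal F_{\rm sm}$ be real analytic on $L^2_0$. We assume that $\mathcal R=\partial_x\nabla\mathcal F_{\rm sm}$ is real analytic from $L^2_0$ to every $H^n_0$, and that $\mathcal R$ and $D\mathcal R$ are bounded on balls. Put
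\[
 \mathcal F(u)=\int_\T V(x,u)\,dx+\mathcal F_{\rm sm}(u),\qquad
 \mathcal G(u)=\partial_x[V_u(x,u)]+\mathcal R(u).
\]

\begin{theorem}[Unconditional stability]\label{app}
Fix $N,A,\mathcal K$, $0<\delta<1/4$ and $r\ge1$. There is an integer $S$, and for each such $\mathcal F$ and each $C_1$ there is $\eps_*>0$, with the following property. Let $u_0$ be smooth and of mean zero, with
\[
 I_A(u_0)\in\mathcal K,\qquad\|u_0\|_{H^S}\le C_1,\qquad\eps+r_0\le\eps_* .
\]
Then \eqref{pde} has a unique smooth solution on $[0,\eps^{-1}(\eps+r_0)^{-r}]$, and \eqref{m1}--\eqref{m2} hold there.
\end{theorem}

The growth bound comes from a standard modified energy.

\begin{lemma}[Polynomial growth]\label{growth}
There is $r_N$, depending only on $N$, with the following property. If $\eps\le1$ and a smooth solution satisfies $\|u_0\|_{H^{N+2}}\le C_1$ and $\sup_{[0,T]}\|u\|_{H^N}\le C_1$, then
\[
 \|u(t)\|_{H^{N+2}}\le C(1+\eps t)^{r_N}\qquad(0\le t\le T).
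\]
The constant $C$ does not depend on $\eps$ or $T$.
\end{lemma}

\begin{proof}
Let $n\in\{N+1,N+2\}$, $X=1+\|u\|_{H^{n-1}}$ and $Y=1+\|u\|_{H^n}$. Below, $c$ denotes exponents that depend only on $n$. The $n$-th conservation law of KdV has the form $\mathcal E_n=\int(u^{(n)})^2+\mathcal P_n(u)$, where $\mathcal P_n$ is a continuous polynomial on $H^{n-1}$ \cite{HK}.

Put $g(x,t)=V_{uu}(x,u(x,t))$. Since $n\ge4$,
\[
 \partial_x^n\mathcal G(u)=gu^{(n+1)}+(n+1)g_xu^{(n)}+O_{L^2}(X^c),
 \qquad\|\mathcal G(u)\|_{H^{n-1}}\le CX^cY .
\]
Integration by parts gives
\[
 \dot{\mathcal E}_n=\eps(2n+1)\int g_x(u^{(n)})^2+O(\eps X^cY).
\]
The function $v=u^{(n-1)}$ satisfies $v_t+v_{xxx}=O_{L^2}(X^cY)$. Hence
\[
 \frac d{dt}\int gv^2=-3\int g_xv_x^2+\int(g_t+g_{xxx})v^2+O(X^cY).
\]
The $H^3$ bound controls $g_t+g_{xxx}$ in $L^2$, so the second integral on the right is $O(XY)$. Thus $\mathcal E=\mathcal E_n+\frac{2n+1}3\eps\int gv^2$ satisfies
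\[
 |\dot{\mathcal E}|\le C\eps X^cY,\qquad\Big|\mathcal E-\int(u^{(n)})^2\Big|\le CX^c .
\]
Integration yields $\sup_{[0,t]}Y\le C(1+\eps t)\sup_{[0,t]}X^c$. Apply this first with $n=N+1$ and then with $n=N+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{app}]
For $n\ge N$, the field $\mathcal G:H_0^n\to H_0^{n-1}$ is real analytic. Its image under $\mathcal B$ is therefore analytic from $h^{n+1/2}$ to $h^{n-1/2}$. Since $\mathcal B$ is canonical, the normal part of this image is $\mathcal J\nabla_zf$, where $f=\mathcal F\circ\mathcal B^{-1}$. Compactness of the family of tori gives Assumption~\ref{ass}(1) for each $s\in\sigma+2+\N$, with suitable $a$ and $C_0$.

A unique smooth solution exists locally, and it continues as long as its $H^4$ norm is bounded \cite[Lemma~7.2]{H}. While its coordinates lie in $\mathcal U^\sigma$, with $a$ small, its $H^N$ norm is bounded. Molnar's estimate \cite{M} gives $\|\mathcal Bu\|_{n+1/2}\le C(1+\|u\|_{H^n})^{n+1}$. Together with Lemma~\ref{growth}, it yields
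\[
 \|z(t)\|_{\sigma+2}\le C(1+\eps t)^{(N+3)r_N}.
\]
Increasing $r$ only strengthens the conclusion, so we may assume $r\ge(N+3)r_N$. Take $s$ from Theorem~\ref{main} and put $S=s+1/2$. Then Assumption~\ref{ass}(2) holds on every compact interval before exit from $\mathcal U^\sigma$. On the stated interval, \eqref{m1} rules out this exit and Lemma~\ref{growth} rules out blow-up in $H^4$.
\end{proof}

\subsection{Optimality of the action exponent}\label{sharp}

Suppose $d\ge2$ and $k\cdot\Omega_A(\xi)=0$ for some $k\in\Z^A\setminus\{0\}$. Such $\xi$ are dense, because \eqref{concave} makes the frequency map a local diffeomorphism. Take $f=\cos\psi$, where $\psi=k\cdot\varphi$, and start from $z=0$, $p=0$, $\psi=\pi/2$. Then $z\equiv0$, $\dot p=\eps k\sin\psi$ and $|\dot\psi|\le C|p|\le C\eps t$. Thus $\sin\psi\ge1/2$ up to a time $c\eps^{-1/2}$, at which $|p|\ge c'\eps^{1/2}$. Hence \eqref{m1} fails for every $\delta>1/4$.

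\appendix
\section{Independence of the abelian integrals}\label{sA}

Let $\LL$ be a field of characteristic zero with derivations $\partial_1,\dots,\partial_e$ and common field of constants $\F$. Assume that $-1$ is not a square in $\F$. Let $\E_0\subset\LL$ be an extension of $\F$ of transcendence degree $e$, on which the derivations are $\LL$-linearly independent.

Let $\mathcal C$ be the smooth projective curve $Y^2=R(E)$ over $\F$, where $R$ is monic and separable of degree $2d+1\ge3$. The differentials $d\pp=U_0\,dE/Y$ and $d\qq=U_1\,dE/Y$ have poles only at $\infty$, of orders $2$ and $4$. We assume the formal expansion of $E$ in \eqref{germs}, with $\phi$ even and $H_0\ne0$.

\begin{proposition}\label{indep}
Let $m\ge1$, and let $P_i=(E_i,Y_i)\in\mathcal C(\LL)$, $1\le i\le m$, have distinct nonconstant coordinates $E_i$. Let $n_i$ be positive integers. Then there are no $w_0,\dots,w_m\in\E_0$ such that, for all $l$,
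\begin{equation}\label{ode}
 \partial_lw_i=\frac{U_0(E_i)}{Y_i}\partial_lE_i\quad(1\le i\le m),\qquad
 \partial_lw_0=\sum_in_i\frac{U_1(E_i)}{Y_i}\partial_lE_i .
\end{equation}
\end{proposition}

The first step below is Ax's argument \cite{Ax}. For related independence results on differential equations defined by a one-form on a curve, see Hrushovski and Itai \cite{HI}.

\begin{proof}
Suppose \eqref{ode} holds. The K\"ahler differentials
\[
 \eta_i=P_i^*d\pp-dw_i,\qquad\eta_0=\sum_in_iP_i^*d\qq-dw_0
\]
in $\Omega^1_{\LL/\F}$ are closed, and their contractions with every $\partial_l$ vanish.

\emph{Step 1: relations have constant coefficients.}
By Cartan's formula, the Lie derivatives of the $\eta_i$ along the $\partial_l$ vanish. Suppose some of the $\eta_i$ are dependent over $\LL$, and take a shortest relation among them with one coefficient equal to $1$. Its Lie derivatives are shorter relations. So all its coefficients lie in $\F$.

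Let $\E\subset\LL$ have transcendence degree $t$ over $\E_0$. The forms in $\Omega^1_{\E/\F}\otimes\LL$ that annihilate all the $\partial_l$ make up a space of dimension $t$. Therefore any $t+1$ of the $\eta_i$ that are defined over $\E$ are dependent over $\F$.

\emph{Step 2: the $E_i$ are algebraically independent over $\E_0$.}
Otherwise, let $E_1,\dots,E_t$ be a minimal dependent family. Step~1 gives a nontrivial relation $\sum_{i=1}^ta_i\eta_i=0$ with $a_i\in\F$. We shall use that a function on $\mathcal C$ which is regular off $\infty$ has the form $F_1(E)+F_2(E)Y$, with $F_1,F_2$ polynomials. Since $d\ge1$, such a function is affine in $E$ if its pole has order at most two.

If $t=1$, then $dw_1=P_1^*d\pp$. So $w_1$ is algebraic over $\F(P_1)\cong\F(\mathcal C)$. Taking the trace shows that $d\pp$ is exact on $\mathcal C$. Its primitive would have a single simple pole, at $\infty$, which is impossible.

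Let $t\ge2$. By minimality, any $t-1$ of the differentials $dE_1,\dots,dE_t$ are independent relative to $\E_0$. So all the $a_i$ are nonzero. Let $\Bbbk$ be the algebraic closure of $\E_0(P_3,\dots,P_t)$. Then $\Bbbk(P_1,P_2)$ is the function field of a smooth projective curve $\Gamma$ over $\Bbbk$. The points $P_1,P_2$ define nonconstant maps $\pi_1,\pi_2:\Gamma\to\mathcal C$, and
\[
 \pi_2^*d\pp=a\,\pi_1^*d\pp,\qquad a=-a_1/a_2\in\F\setminus\{0\}.
\]
Comparing poles gives $\pi_1^{-1}(\infty)=\pi_2^{-1}(\infty)$. At each point $Q$ of this set, formal integration gives $\pi_2^*\pp=a(\pi_1^*\pp-b_Q)$ for some $b_Q\in\Bbbk$. Let $m_Q$ be the ramification index of $\pi_1$ at $Q$, and put $n=\sum m_Q$.

The trace of $E_2$ under $\pi_1$ is regular off $\infty$. Its expansion at $\infty$ is
\[
 \sum_Qm_Q\big[a^2(\pp-b_Q)^2+\phi(a(\pp-b_Q))\big].
\]
The pole has order two, so the trace equals $na^2E$ plus a constant. Comparing negative powers of $\pp$ gives
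\[
 \sum_Qm_Q\,\phi(a(\pp-b_Q))=na^2\phi(\pp).
\]
Since $H_0\ne0$, the coefficient of $\pp^{-2}$ shows that $a^4=1$. As $-1$ is not a square in $\F$, we get $a=\pm1$. The series $\phi$ is even, so Taylor's formula gives
\[
 \sum_{i\ge1}\frac{(-1)^i}{i!}\Big(\sum_Qm_Qb_Q^i\Big)\phi^{(i)}(\pp)=0 .
\]
The derivatives $\phi^{(i)}$ have distinct orders at infinity. Hence all the power sums vanish, and so every $b_Q$ is zero. It follows that $E_2=E_1$, a contradiction.

\emph{Step 3: the quasi-energy.}
Apply Step~1 to $\E=\E_0(P_1,\dots,P_m)$. It gives a nontrivial relation $\sum_{i=0}^ma_i\eta_i=0$ over $\F$. By Step~2, the differentials $dE_i$ are independent in $\Omega^1_{\E/\E_0}$. Therefore
\[
 a_i\,d\pp+a_0n_i\,d\qq=0\quad\text{on }\mathcal C\qquad(1\le i\le m).
\]
The two differentials have different pole orders. So all the coefficients vanish, which is a contradiction.
\end{proof}

\end{document}
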